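# Breather Splitting on Star Graphs from Josephson Junctions: The All-Time Transmission Rate and Its Nonlinear Correction

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the collision of a sine-Gordon breather with the branch point of $n$ semi-infinite Josephson junctions. For $n=3$, Susanto et al. observed numerically that a small breather sends $4/9$ of its energy into each outgoing branch as its velocity $v$ tends to $1$. We prove this law, with limit $4/n^2$, for breathers of every amplitude and uniformly for all times after the collision. The same limit holds at any fixed nonzero velocity as the amplitude tends to zero. We also compute the correction of order $1-v^2$ as $v\to1$. For $n=3$ it is negative for small amplitudes and, at generic phases, positive for large ones. The passage to infinite times rests on a monotonicity inequality for the Lax pair on a half-line, which needs no decay of the solution at the vertex.

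## 1. Introduction

Waves in thin branched structures are modeled by differential equations on the edges of a metric graph, coupled by conditions at the vertices. For linear equations, a scattering matrix describes how a vertex divides an incoming wave [1]. A basic question is how much of this description survives for solitary waves.

For the cubic nonlinear Schrödinger (NLS) equation, Holmer et al. [2] proved that a delta potential splits a fast soliton in the linear proportions. Adami et al. [3] carried the result over to star graphs. Both theorems hold up to times logarithmic in the velocity. Caliaro and Noja [4] recently proved that slow NLS solitons are reflected on a large class of graphs.

Josephson networks are described by the sine-Gordon (sG) equation. Caputo and Dutykh [5] studied kinks and breathers crossing a Y-junction numerically. Sobirov et al. [6] found weighted vertex conditions with reflectionless transmission. Angulo Pava and Plaza [7] developed an instability theory for static kinks at tricrystal junctions.

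The closest work is that of Susanto et al. [8], who simulated breathers at a tricrystal junction. For one small amplitude, their transmission rate approaches the plane-wave value $4/9$ as $v\to1$. For a large amplitude and moderate velocities, they found trapping and dissociation. They proposed extending [2] to the sG equation on graphs as an open problem.

Here we solve that problem for breathers, with no upper limit on time and with an explicit next-order term. We know of no earlier proof of a breather transmission rate at such a vertex, even on a bounded time interval.

The division into three stages (before, during and after the collision) comes from [2,3], but our third stage is different. As in the unified transform [9,10], we use both halves of the Lax pair on a half-line. The long-time analysis in [10] assumes decaying boundary values, which are not known at a nonlinear vertex, so we replace it by an inequality. This inequality is in the spirit of the step-by-step sum rules of Killip and Simon [11]. We evaluate it by expanding a transmission coefficient to second order off the real axis, an idea taken from [12,13].

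Section 2 sets up the model. Section 3 states the theorem and analyzes the collision. Section 4 shows that the resulting division of energy persists forever, and Section 5 concludes.

## 2. Governing Equations

Let $n\ge3$, and measure $x\ge0$ outward along each branch. The phase differences $\mathbf u=(u_1,\dots,u_n)$ satisfy

$$\Box u_j+\sin u_j=0,\qquad \Box=\partial_t^2-\partial_x^2, \tag{1}$$

$$\sum_j u_j(0,t)=0,\qquad \partial_xu_1(0,t)=\dots=\partial_xu_n(0,t). \tag{2}$$

For $n=3$ this is the model of [8], with $u_1(x)=u^{(1)}(-x)$ and $u_j=-u^{(j)}$ for $j=2,3$.

Put $V(u)=1-\cos u$ and $N(u)=u-\sin u$, so that (1) reads $(\Box+1)u_j=N(u_j)$. We work with pairs $(\mathbf u,\mathbf u_t)\in H^1\times L^2$ such that $\sum_j u_j(0)=0$, and use the norm

$$\|\mathbf u\|_{\mathcal E}^2=\|\mathbf u\|_2^2+\|\mathbf u_x\|_2^2+\|\mathbf u_t\|_2^2.$$

Conditions (2) are self-adjoint and $N$ is globally Lipschitz, so the problem is globally well posed. The energy of branch $j$ is

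$$E_j=\tfrac12(E_j^++E_j^-),\qquad E_j^\pm=\int_0^\infty\Big[\tfrac12(\partial_tu_j\mp\partial_xu_j)^2+V(u_j)\Big]dx,$$

and $\sum_jE_j$ is conserved.

On the line, the breather with amplitude parameter $\theta\in(0,\pi/2)$, velocity $v$ and phase $\phi$ is

$$B(x,t)=b(\Theta,Y)=4\arctan(\tan\theta\,\sin\Theta\,\operatorname{sech}Y),$$

$$\Theta=\gamma(t-vx)\cos\theta+\phi,\qquad Y=\mu(x-vt),\qquad \gamma=(1-v^2)^{-1/2},\qquad \mu=\gamma\sin\theta.$$

Its energy is $\mathcal H_0=16\mu$. The breather approaching the vertex is $\check B(x,t)=B(-x,t)$.

Fix $v_0\in(0,1)$ and $\theta_0\in(0,\pi/2)$, and assume throughout that $v_0\le v<1$ and $0<\theta\le\theta_0$. Constants in $\lesssim$ may depend on $n,v_0,\theta_0$. Our small parameter and its companions are

$$\epsilon=\theta/\gamma,\qquad L=\log(1/\epsilon),\qquad \tau=\frac{4L}{\mu v},\qquad \delta=\theta^{1/2}\epsilon .$$

Note that $\delta^2=\gamma\epsilon^3$. Directly from the formula for $B$,

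$$|b|+|b_\Theta|+|b_Y|\lesssim\theta\operatorname{sech}Y,\quad \theta^2/\mu\lesssim\epsilon,\quad \|B\|_2\lesssim\epsilon^{1/2},\quad \|B\|_{\mathcal E}\lesssim\gamma\epsilon^{1/2}. \tag{3}$$

On the half-line that does not contain $x=vt$, the last two bounds gain a factor $e^{-\mu v|t|}$. At $t=\pm\tau$ this factor equals $\epsilon^4$.

## 3. Scattering of sG Breathers

### 3.1. Scattering in the Linear Problem

The plane wave $e^{-ikx}\mathbf e_1+e^{ikx}\mathbf s$ satisfies (2) when

$$\mathbf s=(\tilde r,-\tilde t,\dots,-\tilde t),\qquad \tilde r=1-\frac2n,\qquad \tilde t=\frac2n.$$

Thus $\tilde r^2+(n-1)\tilde t^2=1$. We have $\mathbf s=S\mathbf e_1$, where $S_{jk}=\delta_{jk}-2/n$ is symmetric and orthogonal.

Since $S$ does not depend on the wave number, the method of images applies (compare [3]). Suppose that $(\Box+1)\mathbf u=\mathbf f$ on the graph with conditions (2). The extensions

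$$\mathbf u(-x)=S\mathbf u(x),\qquad \mathbf f(-x)=S\mathbf f(x) \tag{4}$$

solve the same equation on the line, because (2) says exactly that $\mathbf u$ and $\mathbf u_x$ do not jump at $0$.

### 3.2. The Transmission Rate

Define

$$G(f)=\frac{\tilde t^2}{2}\Big[V\big((1+\tilde r)f\big)-V(f)-V(\tilde rf)\Big]-\frac{\tilde r\tilde t}{2}\,f\sin(\tilde tf),$$

$$\kappa(\theta,\phi)=\frac1{16\sin\theta}\int_{\mathbb R}G\big(b(\xi\cos\theta+\phi,\ \xi\sin\theta)\big)\,d\xi. \tag{5}$$

**Theorem.** *For every $\nu>0$ there are $\epsilon_0,C>0$, depending only on $n,v_0,\theta_0,\nu$, with the following property. Let $\epsilon\le\epsilon_0$, and let $\mathbf u$ solve (1)–(2) with*

$$\|\mathbf u(t_0)-\check B(t_0)\mathbf e_1\|_{\mathcal E}<\epsilon^{-1}e^{\mu vt_0}\quad\text{for some }t_0\le-\tau. \tag{6}$$

*Then, for $j=2,\dots,n$ and all $t\ge\tau+\epsilon^{-\nu}$,*

$$\left|\frac{E_j(t)}{\mathcal H_0}-\frac4{n^2}-\frac{\kappa(\theta,\phi)}{\gamma^2}\right|\le C\,\frac{\theta^{2-\nu}}{\gamma^{3-\nu}}. \tag{7}$$

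*The reflected fraction $E_1(t)/\mathcal H_0$ equals $\tilde r^2-(n-1)\kappa\gamma^{-2}$ to the same accuracy. Moreover, $\sum_jE_j^-(t)\le C\epsilon$ for all $t\ge\tau$.*

By (3), condition (6) holds for a breather launched from any distance of at least $v\tau$, with its tail cut off within $1/\mu$ of the vertex.

The rate $\tilde T_b$ of [8] is the limit of $E_2(t)/\mathcal H_0$ as $t\to\infty$. Below, $\tilde T_b$ denotes any limit point of this ratio. Taylor expansion gives $G(f)=-\frac7{24}\tilde r^2\tilde t^2f^4+O(f^6)$, so $|\kappa|\lesssim\theta^2$. Therefore

$$\tilde T_b=\frac4{n^2}+O\big((\theta/\gamma)^{2-\nu}\big).$$

This covers fast breathers of any amplitude and small breathers of any fixed velocity. For fixed $\theta$, (7) gives the finer law

$$\tilde T_b=\frac4{n^2}+\kappa(\theta,\phi)(1-v^2)+O\big((1-v^2)^{(3-\nu)/2}\big),\qquad v\to1.$$

For the tricrystal junction, $n=3$, the coefficient changes sign:

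$$\kappa\sim-\frac{28}{243}\theta^2\quad(\theta\to0),\qquad \kappa=\frac{\sqrt3\,\pi}{72}\log\tan\theta+O(1)\quad\Big(\theta\to\frac\pi2,\ \sin\phi\ne0\Big).$$

The first formula follows from $\int b^4d\xi\sim256\theta^4\cdot\frac38\cdot\frac4{3\theta}=128\theta^3$. For the second, fix $\phi$ and put $\xi_*=\log\tan\theta$. Then $|b|=2\pi+O(e^{|\xi|-\xi_*})$ for $|\xi|\le\xi_*$, and $b=O(e^{-(|\xi|-\xi_*)\sin\theta})$ otherwise. The integral in (5) is thus $2\xi_*G(2\pi)+O(1)$, and $G(2\pi)=\sqrt3\pi/9$.

Hence small breathers approach $4/9$ from below, while sufficiently large ones with $\sin\phi\neq0$ approach it from above. The last assertion of the theorem keeps the potential energy of order $\epsilon$. In particular, no kink is trapped at the vertex in this regime.

### 3.3. Collision with the Vertex

The function $\mathbf u^0=\check B\mathbf e_1+B\mathbf s$ satisfies (2) exactly, and its extension (4) is given by the same formula. The difference $\boldsymbol\rho=\mathbf u-\mathbf u^0$ solves

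$$(\Box+1)\boldsymbol\rho=\mathbf f:=N(\mathbf u)-N(\check B)\mathbf e_1-N(B)\mathbf s\qquad(x>0). \tag{8}$$

**Lemma 1.** *We have $\|\boldsymbol\rho(-\tau)\|_{\mathcal E}\lesssim\epsilon^3$, and $\|\boldsymbol\rho(t)\|_{\mathcal E}\lesssim L\epsilon^{3/2}$ for $|t|\le\tau$.*

*Proof.* As long as $\|\boldsymbol\rho\|_{\mathcal E}\le\theta$, the bound $|N'(u)|\le u^2/2$ gives $|\mathbf f|\lesssim\theta^2(|\boldsymbol\rho|+|B|)$. Hence

$$\frac d{dt}\|\boldsymbol\rho\|_{\mathcal E}\le C\theta^2\big(\|\boldsymbol\rho\|_{\mathcal E}+\epsilon^{1/2}\min\{1,e^{\mu vt}\}\big).$$

For small $\epsilon$ we have $C\theta^2\le\mu v/2$. Gronwall's inequality, (3) and (6) then give $\|\boldsymbol\rho\|_{\mathcal E}\lesssim\epsilon^{-1}e^{\mu vt}$ on $[t_0,-\tau]$. The bound on $[-\tau,\tau]$ follows from $\theta^2\tau\lesssim L\epsilon$. Both bounds are much smaller than $\theta\ge\epsilon$, so the assumption persists. ∎

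**Lemma 2.** *For $j\ge2$, $E_j(\tau)=\mathcal H_0(\tilde t^2+\kappa\gamma^{-2})+O(L^2\delta^2)$. Also, $\sum_jE_j=\mathcal H_0+O(\delta^2)$.*

*Proof.* The second claim follows from Lemma 1 at $t=-\tau$ and (3). For the first, write $\simeq$ for equality up to $O(L^2\delta^2)$.

Let $U$ be the $j$th component of the extension (4) of $-\mathbf u$. Then $U-\tilde tB$ obeys the bounds of Lemma 1 on the line. Since $S_{j1}=-\tilde t$ and $\sum_{k\ge2}S_{jk}=-\tilde r$, we have $(\Box+1)U=g+O_{L^2}(\theta^2L\epsilon^{3/2})$, where

$$g=\begin{cases}N(\tilde tB),&x>0,\\ \tilde t\,N(B+\tilde r\check B)-\tilde r\,N(\tilde t\check B),&x<0.\end{cases}$$

Here $\|g\|_2\lesssim\theta^2\epsilon^{1/2}$. The linear energy identity gives

$$\tfrac12\|U(\tau)\|_{\mathcal E}^2-\tfrac12\|U(-\tau)\|_{\mathcal E}^2\simeq\int_{-\tau}^\tau\!\int_{\mathbb R}\tilde t\,gB_t\,dx\,dt,$$

because the error is $\lesssim\tau\cdot\theta^2L\epsilon^{3/2}\cdot\gamma\epsilon^{1/2}\lesssim L^2\delta^2$.

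Let $W(u)=u^2/2-V(u)$, so that $W'=N$. All double integrals below are over $|t|\le\tau$. By Lemma 1 and (3),

$$\tfrac12\|U(\tau)\|_{\mathcal E}^2\simeq E_j(\tau)+\int W(\tilde tB(\tau))\,dx\simeq E_j(\tau)+\iint_{x>0}\tilde tN(\tilde tB)B_t,$$

$$\tfrac12\|U(-\tau)\|_{\mathcal E}^2\simeq\tilde t^2\Big(\mathcal H_0+\int W(B(-\tau))\,dx\Big)\simeq\tilde t^2\Big(\mathcal H_0-\iint_{x<0}N(B)B_t\Big).$$

Consequently,

$$E_j(\tau)\simeq\tilde t^2\mathcal H_0+\iint_{x<0}F_1(B,\check B)B_t. \tag{9}$$

Here subscripts on $F$ denote partial derivatives, $F(0,b_2)=0$, and

$$F_1(b_1,b_2)=\tilde t^2[N(b_1+\tilde rb_2)-N(b_1)]-\tilde r\tilde t\,N(\tilde tb_2).$$

Integration gives $F(f,f)=-2G(f)$. For $|b_1|,|b_2|\lesssim\theta$ we have $|F_1|\lesssim\theta^2|b_2|$, $|F_2|\lesssim\theta^2|b_1|$ and $|F|\lesssim\theta^2|b_1b_2|$.

The integrand in (9) is nearly a derivative. Indeed, the chain rule gives

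$$(\partial_x-v\partial_t)F(B,\check B)=-2vF_1B_t+\mu\gamma^{-2}\big(F_1b_Y-F_2\check b_Y\big),$$

where $\check b_Y$ is $b_Y$ evaluated at $(-x,t)$. The last term integrates to $O(\mu\gamma^{-2}\theta^4\mu^{-2})=O(\epsilon^3)$. The boundary terms at $t=\pm\tau$ are $O(\epsilon^4)$. The integral in (9) is therefore

$$\simeq\frac1v\int_{\mathbb R}G(B(0,t))\,dt=\frac1{\gamma v}\int_{\mathbb R}G\big(b(\xi\cos\theta+\phi,\ v\xi\sin\theta)\big)\,d\xi.$$

The last integral and its $v$-derivative are $O(\theta^3)$, and $1-v\le\gamma^{-2}$. Replacing the two explicit occurrences of $v$ by $1$ thus costs $O(\epsilon^3)$ and leaves $\mathcal H_0\kappa\gamma^{-2}$. ∎

## 4. Long-Time Dynamics of the Scattered Waves

It remains to show that the branches exchange almost no energy after time $\tau$. We will prove that none of the $2n$ quantities $E_j^\pm$ can decrease appreciably. Their sum is constant, so none can increase appreciably either.

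Let $R=\epsilon^{-\eta}$, where $\eta>0$ is small. We write $A\preceq A'$ if $A\le CR^{c}A'$ with an absolute exponent $c$. From now on, multiplicative constants may also depend on $\eta$. In particular, $L\preceq1$.

By density and continuous dependence, we may assume that the data at $t_0$ are smooth, compactly supported and compatible with (2). Then $\mathbf u\in C(H^2)\cap C^1(H^1)\cap C^2(L^2)$, with bounded support at each time. No constant in $\lesssim$ or $\preceq$ depends on this extra regularity.

Fix a branch $j$, and write $u=u_j$, $E^\pm=E_j^\pm$ and $a=u_t+u_x$.

### 4.1. Waves Leaving the Vertex

Put $\Lambda=\gamma(1+v)$ and

$$B_0=4\tan\theta\,\sin\Theta\operatorname{sech}Y,\qquad a_0=4\Lambda^{-1}\tan\theta\,\cos\Theta\operatorname{sech}Y.$$

**Lemma 3.** *For $\tau\le t\le\tau+R^2$ we have $E^-(t)\le C_0\epsilon$, with a fixed constant $C_0$, and*

$$|u(0,t)|+\|\sin u-s_jB_0\|_{L^1+L^2}+\|a-s_ja_0\|_{L^1+L^2}\preceq\delta.$$

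*At $t=\tau$ we also have $\|a-s_ja_0\|_2\preceq\delta$ and $\|V(u)\|_2\lesssim\theta\epsilon^{1/2}$.*

*Proof.* Split $\boldsymbol\rho=\boldsymbol\rho^{(1)}+\boldsymbol\rho^{(2)}$ into the free evolution from time $\tau$ and the Duhamel term of (8). Then $\|\boldsymbol\rho^{(1)}\|_{\mathcal E}\lesssim L\epsilon^{3/2}\preceq\delta$.

The fundamental solution $\frac12J_0(\sqrt{t^2-x^2})\mathbf 1_{|x|<t}$ of $\Box+1$ is bounded. Its first derivatives are measures in $x$ of mass $\lesssim1+t^2$. By (4),

$$\|\boldsymbol\rho^{(2)}\|_\infty+\|\boldsymbol\rho^{(2)}\|_1+\|\partial_{x,t}\boldsymbol\rho^{(2)}\|_1\lesssim R^6\sup_{[\tau,t]}\|\mathbf f\|_1 .$$

On the other hand,

$$\|\mathbf f\|_1+\|N(\mathbf u)\|_1\lesssim\|B\|_{L^3(\mathbb R)}^3+\|\boldsymbol\rho\|_3^3\lesssim\theta\epsilon+\Big(R^6\sup_{[\tau,t]}\|\mathbf f\|_1\Big)^3.$$

By continuity, the left side stays $\lesssim\theta\epsilon\lesssim\delta$.

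Next, $B-B_0=O(\theta^3\operatorname{sech}Y)$ has $L^1$ norm $\lesssim\theta\epsilon$. Likewise, $B_t+B_x-a_0=O(\gamma^{-1}\theta^2\operatorname{sech}Y)$ has $L^2$ norm $\lesssim\epsilon^{3/2}$. On $x>0$ we have $\|\check B\|_{\mathcal E}\lesssim\epsilon^3$. Together with Lemma 1, these bounds prove all claims except the one on $E^-$.

Finally, $E^-(\tau)\lesssim\epsilon$, and (1) gives $dE^-/dt=(V(u)-a^2/2)|_{x=0}\le u(0,t)^2/2\preceq\delta^2$. Integration over an interval of length $R^2$ finishes the proof. ∎

### 4.2. The Spectral Problem on a Branch

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put $\sigma_u=\sigma_3\cos u+\sigma_1\sin u$. The sG equation is the compatibility condition of

$$\Psi_x=\tfrac i4\big(\lambda\sigma_u-\lambda^{-1}\sigma_3-a\sigma_2\big)\Psi,\qquad \Psi_t=\mathsf T\Psi:=\tfrac i4\big(-\lambda\sigma_u-\lambda^{-1}\sigma_3-a\sigma_2\big)\Psi. \tag{10}$$

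This is the standard Lax pair [14] in a convenient gauge. Write

$$\lambda=e^{y+i\beta}\quad(0\le\beta\le\pi),\qquad k=\tfrac12(\lambda-\lambda^{-1}),\qquad \omega=\tfrac12(\lambda+\lambda^{-1}).$$

Then $\operatorname{Im}k=\cosh y\sin\beta$ and $\operatorname{Im}\omega=\sinh y\sin\beta$. The parameter $y$ corresponds to waves of velocity $\tanh y$.

Let $\Psi=e^{i(kx-\omega t)/2}\psi$ be the solution of (10) with $\psi=(1,0)^T$ for large $x$. On the strip $0\le\beta\le\pi$, define

$$h(t)=h(t;y,\beta)=\log|\psi(0,t)|.$$

Since $\psi$ is analytic in $\lambda$ and never vanishes, $h(t)$ is continuous and subharmonic. With $\hat\Psi=\Psi/|\Psi|$, (10) gives

$$\partial_x\log|\psi|=\tfrac14\sin\beta\,\big[e^y(1-\hat\Psi^*\sigma_u\hat\Psi)+e^{-y}(1-\hat\Psi^*\sigma_3\hat\Psi)\big]\ge0 .$$

Thus $h\le0$, and $h=0$ on the boundary of the strip.

Put $p=\lambda\sin u+ia$, $q=\lambda\sin u-ia$ and $\mathcal Kf(x)=\int_x^\infty e^{ik(x'-x)}f(x')\,dx'$. As long as $m=\psi_2/\psi_1$ is finite, it satisfies the Riccati equation

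$$m=m_1+\tfrac i4\mathcal K\big(pm^2-2\lambda V(u)m\big),\qquad m_1=-\tfrac i4\mathcal Kq. \tag{11}$$

If $m$ is finite down to $x=0$, then

$$h=\operatorname{Re}\frac i4\int_0^\infty\big(\lambda V(u)-pm\big)dx+\frac12\log\big(1+|m(0)|^2\big). \tag{12}$$

**Lemma 4.** *For a fixed solution, uniformly in $\beta$ and in bounded $t$,*

$$h=-\tfrac14E^\pm e^{-|y|}\sin\beta+o(e^{-|y|})\qquad(y\to\pm\infty).$$

*Moreover, $\sigma_u\hat\Psi=\hat\Psi+O(e^{-y})$ as $y\to+\infty$.*

*Proof.* Let $\lambda\to0$, so that $k\sim-1/(2\lambda)$. Integration by parts and the Riemann–Lebesgue lemma give $m_1=\frac i2\lambda a+o(\lambda)$. By (11) and continuity in $x$, $m=m_1+O(\lambda^2)$. Now (12) gives $h=-\frac14E^-\operatorname{Im}\lambda+o(\lambda)$.

For $\lambda\to\infty$, multiply $\Psi$ by the unitary involution $\sigma_3\cos\frac u2+\sigma_1\sin\frac u2$, which interchanges $\sigma_3$ and $\sigma_u$ under conjugation. The first equation in (10) keeps its form, with $(\lambda,a)$ replaced by $(-1/\lambda,\,u_x-u_t)$. The previous case gives the expansion of $h$. The last assertion holds because the transformed ratio $m$ is $O(1/\lambda)$. ∎

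### 4.3. A Monotonicity Inequality

Define $y_1,y_2>0$ by $\sinh y_2=\frac12v_0\cos\theta_0$ and $y_1=y_2/2$. The rectangle $\Omega=[y_1,y_2]\times[0,\pi]$ corresponds to outgoing velocities below that of the breather. Fix an odd integer $K$ with $(K-5)\eta\ge3$, so that $R^{5-K}\le\epsilon^3\le\delta^2$.

We need $C^2$ weights $w_\pm$ on the strip that vanish for $y\le y_1$, equal $e^{\pm y}\sin\beta$ for $y\ge y_2$, and satisfy

$$0\le w_\pm\le e^{\pm y}\sin\beta,\qquad |\Delta w_\pm|\lesssim\sin^K\beta . \tag{13}$$

They are built like almost analytic extensions. Let $d=(y-y_1)(y_2-y)$. Let $\chi_0$ rise from $0$ to $1$ on $[y_1,y_2]$, with derivative proportional to $d^{K+2}$. Let $\chi_1$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\Omega$, set

$$w_\pm=A_0\sin\beta+\chi_1\Big(\frac{\sin\beta}{c_1d}\Big)\sum_{l=1}^{(K-1)/2}A_l\sin^{2l+1}\beta,$$

$$A_0=\chi_0e^{\pm y},\qquad A_{l+1}=\frac{(2l+1)^2A_l-A_l''}{(2l+2)(2l+3)}.$$

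For $l\ge1$, $A_l$ vanishes to order $K+3-2l$ at both endpoints. The second term of $w_\pm$ is therefore $O(c_1^2d^{K+3}\sin\beta)$. Since $\min\{\chi_0,1-\chi_0\}\gtrsim d^{K+3}$, the first part of (13) holds for small $c_1$. Where $\sin\beta\le c_1d$, the recursion cancels all powers of $\sin\beta$ below $K$ in $\Delta w_\pm$. Elsewhere, $\Delta w_\pm=O(d^{K+1})=O(\sin^K\beta)$.

Write

$$\langle f\rangle_\pm=\frac4\pi\iint_\Omega f\,\Delta w_\pm\,dy\,d\beta.$$

Next, let $M(t)$ solve $M_t=\mathsf T|_{x=0}M$ with $M(\tau)=I$. It has determinant one and is unitary for real $\lambda$. With $\Psi$ evaluated at $x=0$ and $\|M\|$ the operator norm, put

$$\varrho(t)=\frac{|\Psi(t)|}{|\Psi(\tau)|}=e^{\frac12(t-\tau)\operatorname{Im}\omega+h(t)-h(\tau)},\qquad D(t)=\log\frac{\|M(t)\|}{\varrho(t)}.$$

Complete $\hat\Psi$ to a matrix $(\hat\Psi,\hat\Psi^\perp)\in SU(2)$. Then, for some scalar $Z(t)$,

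$$M\hat\Psi(\tau)=\varrho\hat\Psi(t),\qquad M\hat\Psi^\perp(\tau)=\varrho Z\hat\Psi(t)+\varrho^{-1}\hat\Psi^\perp(t).$$

The inner product of these two vectors is $\varrho^2Z$. Differentiating it gives $Z_t=\varrho^{-2}\hat\Psi^*(\mathsf T+\mathsf T^*)\hat\Psi^\perp$. Hence

$$0\le D\le\tfrac12\log\big(1+|Z|^2+\varrho^{-4}\big),\qquad Z=\frac{\sin\beta}2\int_\tau^t\varrho^{-2}\,\Gamma\,dt', \tag{14}$$

where $\Gamma=\hat\Psi^*(e^y\sigma_u-e^{-y}\sigma_3)\hat\Psi^\perp$.

The following inequality uses neither the vertex conditions nor any smallness.

**Lemma 5.** *For every $t>\tau$,*

$$E^+(t)\ge E^+(\tau)+\langle h(\tau)-D(t)\rangle_+,\qquad E^-(t)\ge\langle h(\tau)-D(t)\rangle_-.$$

*Proof.* Let $f$ be continuous on the closed strip, subharmonic inside, and zero on the boundary. Let $w\ge0$ be $C^2$ on the closed strip, compactly supported, and zero on the boundary. Then

$$\iint f\,\Delta w\ge0. \tag{15}$$

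To see this, cut $w$ off in a boundary layer of width $\beta_0$. The extra terms in $\Delta w$ are $O(1/\beta_0)$ on that layer, where $f\to0$ uniformly as $\beta_0\to0$.

First take $f=h(t)$ and $w=(e^{\pm y}\sin\beta-w_\pm)\chi(y)$, where $\chi$ is a smooth rising step that we translate to $-\infty$. Near the step, $\Delta w=e^{\pm y}\sin\beta\,(\chi''\pm2\chi')$. By Lemma 4 and $\int_0^\pi\sin^2\beta\,d\beta=\pi/2$, the limit of (15) is

$$\langle h(t)\rangle_+\le0,\qquad \langle h(t)\rangle_-\le E^-(t). \tag{16}$$

Next take

$$f=\log\|M(t)\|-\tfrac12(t-\tau)\operatorname{Im}\omega=h(t)-h(\tau)+D(t).$$

This function is subharmonic because $M$ is analytic in $\lambda$. It vanishes on the boundary because $M$ is unitary there.

As $y\to+\infty$, Lemma 4 gives $\Gamma=O(1)$ and $\varrho(t')^{-2}=O(e^{-(t'-\tau)\sinh y\sin\beta})$. By (14), $Z=O(e^{-y})$ and $\int_0^\pi D\sin\beta\,d\beta=O(e^{-2y})$.

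Use (15) with $w=w_\pm\chi$, where $\chi$ is now a falling step translated to $+\infty$. Lemma 4 yields

$$E^+(t)-E^+(\tau)+\langle f\rangle_+\ge0,\qquad \langle f\rangle_-\ge0.$$

Combining these inequalities with (16) proves the lemma. ∎

### 4.4. Estimates of the Remainders

Let $\Omega_R=\Omega\cap\{\sin\beta\ge1/R\}$, and let

$$h_2=\operatorname{Re}\frac i4\int_0^\infty\big(\lambda V(u)-pm_1\big)dx.$$

**Lemma 6.**

*(a) At any time when $E^-\le2C_0\epsilon$, we have $|h|\le1$ on $\Omega_R$ and $\iint_\Omega|h\sin\beta|^3\lesssim1$.*

*(b) On $\Omega_R$ we have $|m(0,t)|\preceq\delta$ for $\tau\le t\le\tau+R^2$, and $|h(\tau)-h_2(\tau)|\preceq\delta^2$.*

*Proof.* (a) Since $\sin^2u\le2V(u)$, we have $\|p\|_2^2+\|q\|_2^2+\|V(u)\|_1\lesssim\epsilon$. On $\Omega_R$, the operator $\mathcal K$ has norm at most $R$ from $L^1$ or $L^2$ to $L^\infty$, and from $L^2$ to $L^2$. Hence $\|m_1\|_\infty+\|m_1\|_2\preceq\epsilon^{1/2}$.

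For small $\eta$ and $\epsilon$, (11) and continuity in $x$ give $\|m\|_\infty\le2\|m_1\|_\infty$. They also give

$$\|m-m_1\|_\infty\preceq\epsilon\|m_1\|_\infty,\qquad \|m-m_1\|_2\preceq\|V(u)\|_2\|m_1\|_\infty+\epsilon^{1/2}\|m_1\|_\infty^2. \tag{17}$$

By (12), $|h|\preceq\epsilon$ on $\Omega_R$, and so $|h|\le1$ there.

Now map the strip conformally onto the disc $|\zeta|<1$, sending $(y_1,\pi/2)$ to $0$. On $\Omega$, the Jacobian is comparable to $1$, and $1-|\zeta|$ is comparable to $\sin\beta$. By the Riesz and Herglotz representations [15], the nonnegative superharmonic function $-h$ is a positive mixture of Green and Poisson kernels with poles $\zeta'$. If each kernel is normalized to equal $1$ at $\zeta=0$, the total mass is $-h(0)\le1$.

The Green kernel is $\frac12\log\big(1+(1-|\zeta|^2)(1-|\zeta'|^2)/|\zeta-\zeta'|^2\big)$. It follows that each normalized kernel, multiplied by $1-|\zeta|$, is $\lesssim1+|\log|\zeta-\zeta'||$. This is bounded in $L^3$ uniformly in $\zeta'$, and Minkowski's inequality gives the integral bound.

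(b) By Lemma 3, $q$ is a combination of $\theta e^{\pm i\Theta}\operatorname{sech}Y$ with bounded coefficients, plus an error $\preceq\delta$ in $L^1+L^2$. Our choice of $y_2$ ensures that $|k\mp\gamma v\cos\theta|\gtrsim\gamma$ on $\Omega$. Two integrations by parts give

$$|\mathcal K(e^{\pm i\Theta}\operatorname{sech}Y)|\lesssim\gamma^{-1}\operatorname{sech}Y+\mu\gamma^{-2}.$$

Thus $|m_1|\preceq\epsilon\operatorname{sech}Y+\delta$. In particular, $\|m_1\|_\infty\preceq\epsilon$. At $x=0$ we have $\operatorname{sech}Y\le2\epsilon^4$, so $|m(0)|\preceq\delta$ by (17). At time $\tau$, (12), (17) and Lemma 3 give

$$|h-h_2|\preceq\epsilon^{1/2}\big(\theta\epsilon^{3/2}+\epsilon^{5/2}\big)+\delta^2\lesssim\delta^2. \qquad ∎$$

The next lemma expresses the fact that the collision produces almost no slow or incoming waves.

**Lemma 7.** *We have $|\langle h(\tau)\rangle_+|+|\langle h(\tau)\rangle_--E^-(\tau)|\preceq\delta^2$.*

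*Proof.* All quantities are taken at time $\tau$. On $\Omega$ we have $|h_2|\lesssim\epsilon/\sin\beta$. By (13) and Lemma 6(a), the region $\Omega\setminus\Omega_R$ contributes $O(R^{1-K})$ to $\langle h-h_2\rangle_\pm$. By Lemma 6(b), we may therefore replace $h$ by $h_2$.

Put $\hat f(\xi)=\int_0^\infty e^{i\xi x}f\,dx$ and $Q(\lambda)=\hat p(-\xi)\hat q(\xi)$. Then

$$\int_0^\infty p\,\mathcal Kq\,dx=\frac i{2\pi}\int_{\mathbb R}\frac{Q(\lambda)}{k(\lambda)-\xi}\,d\xi .$$

The function $Q$ is a quadratic polynomial in $\lambda$, with $Q(0)=|\hat a(\xi)|^2$. The equation $k(\ell)=\xi$ has two real roots, whose product is $-1$. At each root, $Q(\ell)=\ell^2|\alpha(\ell)|^2$, where

$$\alpha(\ell)=\int_0^\infty e^{ik(\ell)x}\Big(\sin u-\frac{ia}\ell\Big)dx.$$

Comparing poles, growth at infinity and the expansions at $\lambda=0$ gives

$$\frac{Q(\lambda)}{k(\lambda)-\xi}=-2\lambda Q(0)+\sum_{k(\ell)=\xi}\frac{|\alpha(\ell)|^2}{k'(\ell)}\,\frac{\lambda^2}{\lambda-\ell}.$$

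Integrating in $\xi$, we obtain

$$h_2=-\frac14E^-\operatorname{Im}\lambda+\frac1{32\pi}\int_{\mathbb R}\operatorname{Im}\frac{\lambda^2}{\lambda-\ell}\,|\alpha(\ell)|^2\,d\ell .$$

Green's formula on $\Omega$ shows that $\langle\operatorname{Im}\lambda\rangle_+=0$ and $\langle\operatorname{Im}\lambda\rangle_-=-4$. It also shows that $\langle\operatorname{Im}\lambda^l\rangle_\pm=0$ for all integers $l\ge2$. Hence $\langle\operatorname{Im}\frac{\lambda^2}{\lambda-\ell}\rangle_\pm$ vanishes for $|\ell|>e^{y_2}$. By (13), it is bounded uniformly in $\ell$. It remains to prove

$$\int_{|\ell|\le e^{y_2}}|\alpha(\ell)|^2d\ell\preceq\delta^2. \tag{18}$$

The function $\alpha$ is linear in the pair $(\sin u,a)$. Summing over the two roots and applying Plancherel's theorem gives

$$\int_{\mathbb R}|\alpha|^2d\ell=4\pi\big(\|\sin u\|_2^2+\|a\|_2^2\big),$$

and the same identity holds for any pair of $L^2$ functions. This handles the $L^2$ errors in Lemma 3 and the tails of $B_0,a_0$ on $x<0$. The $L^1$ error occurs only in $\sin u$, and it changes $\alpha$ by $\preceq\delta$ pointwise.

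We are left with the Fourier transform on the line of

$$B_0-\frac{ia_0}\ell=-2i\tan\theta\operatorname{sech}Y\,\big(X_+e^{i\Theta}-X_-e^{-i\Theta}\big),\qquad X_\pm=1\pm\frac1{\Lambda\ell}.$$

We have $k(\ell)\mp\gamma v=\frac12(\ell\mp\Lambda)X_\pm$. For $|\ell|\le e^{y_2}$, this has modulus $\gtrsim\gamma|X_\pm|$. Since $\gamma v(1-\cos\theta)\le\mu$, the transform of $e^{\pm i\Theta}\operatorname{sech}Y$ at $k(\ell)$ has modulus

$$\frac\pi\mu\operatorname{sech}\frac{\pi\,(k(\ell)\mp\gamma v\cos\theta)}{2\mu}\lesssim\frac1\mu\Big(1+\frac{|X_\pm|}\theta\Big)^{-2}.$$

The corresponding contribution to $\alpha$ is $\lesssim\epsilon(1+|X_\pm|/\theta)^{-1}$. As $|X_\pm|\gtrsim|\ell\pm\Lambda^{-1}|$, its square integrates to $O(\theta\epsilon^2)$. This proves (18). ∎

**Lemma 8.** *If $t\ge\tau+R^2$ and $E^-\le2C_0\epsilon$ on $[\tau,t]$, then $|\langle D(t)\rangle_\pm|\preceq\delta^2$, uniformly in $t$.*

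*Proof.* Put $c_2=\frac12\sinh y_1$. On $\Omega$ we have $|\Gamma|\lesssim1$ and

$$\varrho(t')^{-2}\le e^{2|h(t')|-2c_2(t'-\tau)\sin\beta}.$$

Consider first $\Omega_R$, where $|h|\le1$. For $t'\le\tau+R^2$, Lemmas 3 and 6(b) give $|\Gamma|\lesssim|m(0)|+|u(0)|\preceq\delta$. Later times contribute $O(e^{-2c_2R})$ to $Z$, and $\varrho(t)^{-2}$ is of the same order. By (14), $D\preceq\delta^2$ on $\Omega_R$.

For the rest of $\Omega$, put

$$H=\sup_{\tau\le t'\le t}\big(2|h(t')|-c_2(t'-\tau)\sin\beta\big)\ge0.$$

Then (14) gives $D\le H+C$. By (10), $|\partial_th|\lesssim1$ on $\Omega$, because the term containing $a$ is anti-Hermitian. We may therefore restrict $t'-\tau$ to integers at the cost of a constant. The inequality $A-A'\le A^3/A'^2$, valid for $A\ge0$ and $A'>0$, now gives

$$D\lesssim1+\sum_{0\le l\le t-\tau}\frac{|h(\tau+l)|^3}{(l+1)^2\sin^2\beta}.$$

By Lemma 6(a), $\iint_\Omega D\sin^5\beta\lesssim1$, uniformly in $t$. By (13), the region $\Omega\setminus\Omega_R$ contributes $\lesssim R^{5-K}\le\delta^2$ to $\langle D\rangle_\pm$. ∎

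### 4.5. Proof of the Theorem

Let $t^*$ be the supremum of those $t$ for which $E_j^-\le2C_0\epsilon$ on $[\tau,t]$ for every $j$. By Lemma 3, $t^*>\tau+R^2$. For $\tau+R^2\le t<t^*$, Lemmas 5, 7 and 8 give

$$E_j^\pm(t)\ge E_j^\pm(\tau)-CR^c\delta^2,\qquad j=1,\dots,n,$$

with an absolute exponent $c$. The sum of these $2n$ quantities is conserved, so

$$|E_j^\pm(t)-E_j^\pm(\tau)|\le2nCR^c\delta^2. \tag{19}$$

For small $\eta$ and $\epsilon$, (19) implies $E_j^-(t)\le\frac32C_0\epsilon$. By continuity, $t^*=\infty$. This proves the last assertion of the theorem, and (19) holds for all $t\ge\tau+R^2$.

Finally, choose $\eta$ so small that also $(c+2)\eta\le\nu$. Combine (19) with Lemma 2 and divide by $\mathcal H_0$. Since $\delta^2/\mathcal H_0\lesssim\theta^2\gamma^{-3}$, we obtain (7). Conservation of energy gives the reflected fraction. ∎

## 5. Conclusions

We have proved that a sG breather divides its energy at the branch point of $n$ Josephson junctions in the linear proportions, up to $O((\theta/\gamma)^{2-\nu})$, and that this division persists for all time. This confirms the numerical observation of Susanto et al. [8] and extends it to every amplitude and every number of branches. As $v\to1$, the deviation is $\kappa(\theta,\phi)(1-v^2)$ to leading order. For a tricrystal junction, its sign distinguishes small breathers from large ones.

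Several questions remain. The theorem confines all limit points of $E_j(t)/\mathcal H_0$ to the interval (7), but it does not show that there is only one. At fixed $v$ and $\theta\to0$, the remainder in (7) exceeds the $\kappa$ term, so the exact coefficient of $\theta^2$ in that limit is not determined here. The trapping and dissociation of large breathers at moderate velocities, reported in [8], lie outside our regime.

**Abbreviations.** NLS: nonlinear Schrödinger; sG: sine-Gordon.
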